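\documentclass[12pt]{article}
\usepackage[letterpaper,margin=2cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Res}{Res}
\newcommand{\BF}{\mathbb{F}}
\newcommand{\BN}{\mathbb{N}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\BC}{\mathbb{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\CH}{\mathcal{H}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\sR}{\mathsf{R}}
\newcommand{\AutO}{\mathrm{Aut}\,\mathcal{O}}
\newcommand{\1}{\mathbf{1}}

\begin{document}
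\title{Semisimple Zhu Algebras and Rationality of\\ Modular Vertex Operator Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In this paper, we consider the question whether a simple vertex operator algebra with semisimple Zhu algebra must be rational, over a field of odd characteristic $p$. We first show that the answer is negative. For every $d$, we construct a simple self-dual vertex operator algebra of CFT type which is not rational, although its Zhu algebra is one-dimensional and its Zhu algebras of level at most $d$ are semisimple. We then turn to self-dual $C_2$-cofinite vertex algebras with an action of the group of formal coordinate changes. We attach a $p$-adic conformal weight to each irreducible module, and we prove that such a vertex algebra is rational as soon as its adjoint module is projective. This yields McRae's rationality criterion in characteristic $p$ under a condition on the $p$-adic weights.
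\end{abstract}

\section{Introduction}

A basic tool in the representation theory of a vertex operator algebra $V$ is the associative algebra $A(V)$ of Zhu (see \cite{Z}), whose simple modules parametrize the irreducible $V$-modules. Over $\BC$, Dong, Li and Mason \cite{DLM} placed it in a sequence $A(V)=A_0(V),A_1(V),\dots$ and proved that $V$ is rational exactly when all of these algebras are finite-dimensional and semisimple. It is an old question whether, for simple $V$, the semisimplicity of $A(V)$ alone is enough. The principal positive result is the criterion of McRae \cite{M1}: over $\BC$, a simple, self-dual, $\BN$-graded, $C_2$-cofinite vertex operator algebra with semisimple Zhu algebra is rational.

Zhu's theory was carried over to prime characteristic in \cite{DR} and \cite{R}, and to arbitrary base rings by Griffin \cite{G1}. Griffin showed that the restricted Virasoro vertex operator algebra is $C_2$-cofinite and has a semisimple Zhu algebra without being rational. He also showed that this algebra is never simple, and he asked whether McRae's criterion holds over every algebraically closed field. As far as we know, no simple vertex operator algebra with semisimple Zhu algebra has been shown to be irrational, in any characteristic.

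In this paper, we answer the old question in the negative in every odd characteristic, and we prove a part of the modular version of McRae's criterion.

Here are the results in more detail. Let $\BF$ be an algebraically closed field of odd characteristic $p$. For any $d\ge 0$ we construct a simple self-dual vertex operator algebra $V$ of CFT type over $\BF$ such that
\begin{equation*}
A(V)=\BF,\qquad A_0(V),\dots,A_d(V)\ \text{are semisimple},\qquad V\ \text{is not rational}
\end{equation*}
(Theorem \ref{main1}). In particular, the infinite sequence of \cite{DLM} cannot be cut off at any fixed level. We start from a subalgebra of a $\beta\gamma$ system which has central nilpotent zero modes. We then twist its vertex operators by the Frobenius map and by an internal action of $PGL_2$. This moves the central modes to large nonzero degrees, where the lower Zhu algebras do not see them.

For the positive results, let $V$ be a self-dual vertex algebra of CFT type with an action of the group scheme $\AutO$ of formal coordinate changes. Over $\BC$ such an action is supplied by the conformal vector. In characteristic $p$ it is an additional structure, which is also the one used for conformal blocks in \cite{G2}. We show that every irreducible module $M$ with finite-dimensional homogeneous subspaces has a conformal weight $h_M$ in the ring $\BZ_p$ of $p$-adic integers, and that these weights control extensions (Theorem \ref{linkage}). When $V$ is moreover $C_2$-cofinite, we prove that $V$ is rational if and only if its adjoint module is projective (Theorem \ref{main2}). As a consequence, if $A(V)$ is semisimple, $V$ is generated in degrees at most $\delta$, and no $h_M$ is a nonzero integer less than $\delta$, then $V$ is rational (Theorem \ref{main3}).

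We stress that Griffin's question is not completely settled here. Our counterexamples are not $C_2$-cofinite, and Theorem \ref{main3} needs both the $\AutO$-action and the condition on weights.

Over $\BC$, the analogue of Theorem \ref{main2} follows from the rigidity theorem of \cite{M2}, which builds on the work of Etingof and Penneys \cite{EP}. From \cite{EP} we borrow the idea of playing $n!$ pairings against an exponential bound. The braid group actions used there come from analytic continuation in the case of vertex algebras, and this is not available to us. We count non-isomorphic direct summands instead, for which no coherence of associativity isomorphisms is needed. Throughout the paper we use the theory of contragredient modules and invariant bilinear forms in characteristic $p$ due to Li and Mu \cite{LM2}. Other borrowed techniques are credited where they occur.

The plan of the paper is the following. Section 2 collects definitions and known facts. The counterexamples are built in Section 3. Section 4 introduces the $p$-adic conformal weights. In Section 5, we study coinvariants on the projective line and prove the rationality criteria.

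\section{Basics}

Throughout, $\BF$ is an algebraically closed field of odd characteristic $p$. For a vertex algebra $V$ over $\BF$ (see \cite{B}), write $e^{x\D}v=\sum_{n\ge0}x^n\D^{(n)}v=Y(v,x)\1$. On any module $W$ we have $Y_W(e^{y\D}v,x)=Y_W(v,x+y)$. We use the following standard facts, whose proofs (see \cite{LL}) are valid over any field. The Jacobi identity is equivalent to the commutator formula together with the iterate formula, and also to weak commutativity together with weak associativity. The submodule generated by a vector $w$ is spanned by the vectors $v_nw$. If $v_nw=0$ for all $n\ge 0$ and all $v$ in a generating set of $V$, then $v\mapsto v_{-1}w$ is a homomorphism of $V$-modules.

A $\BZ$-graded vertex algebra $V$ is of \emph{CFT type} if $V_n=0$ for $n<0$, $V_0=\BF\1$, and all $V_n$ are finite-dimensional. It is a \emph{vertex operator algebra} if it has a Virasoro vector $\omega\in V_2$ such that $\omega_0=\D^{(1)}$ and $\omega_1$ acts on $V_n$ as the scalar $n\in\BF$ (see \cite{DR}, \cite{G1}).

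By a \emph{graded module} we mean a lower truncated $\BZ$-graded module, on which $v_n$ has degree $\deg v-n-1$. It is \emph{ordinary} if its homogeneous subspaces are finite-dimensional. Irreducible graded modules $M$ are normalized to have lowest degree $0$, and $M[d]$ denotes the shift with lowest degree $d$. We call $V$ \emph{rational} if every graded module is a direct sum of irreducible ones.

Set $o(v)=v_{\deg v-1}$ and extend linearly. The Zhu algebra $A_n(V)$ is the quotient of $V$ by the space of those $v$ for which $o(v)W_n=0$ for all $\BN$-graded modules $W$, and its product corresponds to the composition of the operators $o(v)$. The map $M\mapsto M_0$ is a bijection from irreducible graded modules to simple modules for $A(V)=A_0(V)$, up to isomorphism. For these facts see \cite{DR}, \cite{R} and \cite{G1}.

Let $\CH$ be the hyperalgebra of $SL_2$ over $\BF$, with divided powers $L_{\pm1}^{(n)}$ and generating series $e^{zL_{\pm1}}=\sum_{n\ge 0} z^nL_{\pm1}^{(n)}$. A \emph{graded weight $\CH$-module} is a $\BZ$-graded $\CH$-module on which $L_{\pm1}^{(n)}$ has degree $\mp n$ and $\binom{-2L_0}{n}$ acts as $\binom{-2\deg}{n}$. Following \cite{LM2}, an \emph{$\CH$-module vertex algebra} is a lower truncated graded vertex algebra with such a structure, for which $L_{-1}^{(n)}=\D^{(n)}$, $e^{zL_1}\1=\1$, and
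\begin{equation}\label{conj}
e^{zL_1}Y(v,x)e^{-zL_1}=Y\bigl(e^{z(1-zx)L_1}(1-zx)^{-2\deg}v,\ x/(1-zx)\bigr).
\end{equation}
We quote the following from \cite[Sections 3 and 4]{LM2}:

\begin{proposition}\label{LM}
(a) On every graded weight $\CH$-module we have
\begin{equation*}
e^{zL_1}e^{xL_{-1}}=e^{x(1-zx)^{-1}L_{-1}}e^{z(1-zx)L_1}(1-zx)^{-2\deg}.
\end{equation*}

(b) It suffices to verify \eqref{conj} for $v$ in a generating set.

(c) Let $W$ be a graded module for an $\CH$-module vertex algebra $V$. Then $W'=\bigoplus_n W_n^*$ is a graded module, with $Y_{W'}(v,x)$ the transpose of $Y_W(e^{xL_1}(-x^{-2})^{\deg}v,x^{-1})$. If $W$ is ordinary, then $W''=W$.

(d) If $V$ is a simple $\CH$-module vertex algebra of CFT type with $L_1^{(n)}V_n=0$ for all $n\ge1$, then $V$ has a nondegenerate symmetric invariant bilinear form.
\end{proposition}

We call $V$ \emph{self-dual} if it has a form as in (d), so that $V\cong V'$. If $V$ is self-dual and of CFT type, then its adjoint module is irreducible, because a proper graded submodule is orthogonal to $\1$ and hence to $V$.

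Let $V$ be of CFT type. For a module $W$ and $m\ge1$, let $C_m(W)$ be the span of the vectors $v_{-n}w$ with $\deg v\ge1$ and $n\ge m$. Then $V$ is \emph{$C_2$-cofinite} if $\dim V/C_2(V)<\infty$. The next lemma is a modular form of a result of Buhl \cite{Bu}.

\begin{lemma}\label{span}
If $V$ is $C_2$-cofinite and $W$ is a finitely generated graded module, then $W$ is ordinary and $\dim W/C_m(W)<\infty$ for every $m\ge1$.
\end{lemma}

\begin{proof}
We may assume that $W$ is generated by one homogeneous vector $w$. Filter $W$ by letting $G_rW$ be the span of the vectors $v^1_{n_1}\cdots v^k_{n_k}w$ with $\sum\deg v^i\le r$. A homogeneous $v\in V$ induces a field $\bar v(x)$ of filtration degree $\deg v$ on $\mathrm{gr}\,W$. These fields commute, by the commutator formula. By the iterate formula, the field of $u_{-1}v$ is $\bar u(x)\bar v(x)$, and the field of an element of $C_2(V)$ is zero.

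Let $a$ run through a homogeneous basis of a complement of $\BF\1+C_2(V)$ in $V$. Then $\mathrm{gr}\,W$ is generated from $w$ by the operators $\bar a_n$, and these vanish for large $n$. If $Q$ is a large power of $p$, then $(a_{-1})^Q\1\in C_2(V)$, so that
\begin{equation*}
0=\bar a(x)^Q=\sum_n(\bar a_n)^Qx^{-Q(n+1)}.
\end{equation*}
Thus $W$ is spanned by monomials in the $a_n$ applied to $w$, with $n$ bounded above, with all exponents less than $Q$, and with the factors in any prescribed order. Only finitely many of these monomials have a given degree, and only finitely many have no factor with $n\le -m$. Both assertions follow.
\end{proof}

For $m\ge1$, let $P_m$ be the module generated by a vector of degree $0$, subject only to the condition that this vector is killed by all modes of degree at most $-m$. It is a graded module. For any module $W$, graded or not, $\Hom_V(P_m,W)$ is the space of vectors killed by these modes. The degree zero part of $P_1$ is $A(V)$. Hence a $C_2$-cofinite $V$ has only finitely many irreducible graded modules.

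\section{Irrational vertex operator algebras with one-dimensional Zhu algebra}

In this section, we construct the counterexamples. We begin with a way of twisting a vertex algebra. It combines the substitution $x\mapsto x^p$, which occurs in modular moonshine (cf.~\cite{BR}), with the device of adding an internal $\mathfrak{sl}_2$ to the M\"obius action (cf.~\cite{BLL}).

Let $U$ be an $\CH$-module vertex algebra with a rational action $\rho$ of $PGL_2$ by automorphisms which commute with $\CH$. Then $\rho$ gives $U$ a second structure of graded weight $\CH$-module. We denote its degree by $\deg_\rho$ and its generating series by $e_\rho^{xL_{\pm1}}$. These series are polynomial in $x$ on each vector. For a power $Q$ of $p$, let $U^\rho$ be the space $U$ with the degree $Q\deg+\deg_\rho$ and the vertex operators
\begin{equation*}
Y^\rho(v,x)=Y(e_\rho^{xL_{-1}}v,x^Q).
\end{equation*}

\begin{lemma}\label{twist}
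Assume that the grading of $U^\rho$ is lower truncated. Then $U^\rho$ is an $\CH$-module vertex algebra, on which $e^{zL_{\pm1}}$ acts as $e^{z^QL_{\pm1}}e_\rho^{zL_{\pm1}}$. Every $U^\rho$-module $W$ is a $U$-module with vertex operators $Y^\flat_W$ given by
\begin{equation}\label{untwist}
Y^\flat_W(v,x^Q)=Y_W(e_\rho^{-xL_{-1}}v,x).
\end{equation}
\end{lemma}

\begin{proof}
We have $(x\pm y)^Q=x^Q\pm y^Q$, and since $\rho$ acts by automorphisms,
\begin{equation*}
Y(e_\rho^{(x+y)L_{-1}}u,x^Q)\,e_\rho^{yL_{-1}}v=e_\rho^{yL_{-1}}Y^\rho(u,x)v.
\end{equation*}
So weak commutativity and weak associativity pass from $Y$ to $Y^\rho$. The vacuum and grading axioms are clear, and $Y^\rho(v,x)\1=e^{x^QL_{-1}}e_\rho^{xL_{-1}}v$.

The stated action of $\CH$ is the product of a Frobenius twist of the original action with the commuting action $\rho$. Thus $U^\rho$ is a graded weight $\CH$-module. By \eqref{conj}, conjugating $Y^\rho(v,x)$ by $e^{z^QL_1}e_\rho^{zL_1}$ gives
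\begin{equation*}
Y\bigl(e^{z^Q(1-zx)^QL_1}(1-zx)^{-2Q\deg}e_\rho^{zL_1}e_\rho^{xL_{-1}}v,\ x^Q/(1-zx)^Q\bigr).
\end{equation*}
Applying Proposition \ref{LM}(a) to $e_\rho^{zL_1}e_\rho^{xL_{-1}}$, we obtain \eqref{conj} for $U^\rho$.

If $x$ is replaced by $x+y$, the right side of \eqref{untwist} becomes $Y_W(e_\rho^{-xL_{-1}}e^{y^QL_{-1}}v,x)$, which is a series in $y^Q$. By Lucas' theorem, the right side of \eqref{untwist} is therefore a series in $x^Q$, and $Y_W^\flat$ is well defined. It inherits weak commutativity from $Y_W$. Weak associativity for $Y_W^\flat$ follows from that for $Y_W$, applied to the vectors $e_\rho^{-(x+y)L_{-1}}u$ and $e_\rho^{-yL_{-1}}v$.
\end{proof}

Fix $d\in\BN$, choose $k\ge1$ with $p^k>d$, and set $Q=p^{k+1}$. Let $J$ be the tensor product of the $k$-th and the $(k+1)$-st Frobenius twists of the natural module for $SL_2$. As $p$ is odd, $J$ is a $PGL_2$-module. Its four degrees are $p^k(\pm p\pm1)/2$, and $L_{-1}^{(1)}$ acts on it as zero. Hence each homogeneous vector $a$ of $J$ or $J^*$ satisfies
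\begin{equation}\label{degrees}
p\mid\deg_\rho a,\qquad d<|\deg_\rho a|<Q.
\end{equation}

Consider operators $\beta_n(a)$ and $\gamma_n(b)$, linear in $a\in J$ and $b\in J^*$, whose only nonzero commutators are
\begin{equation*}
[\beta_n(a),\gamma_{-n}(b)]=\langle a,b\rangle\qquad(n\in\BZ).
\end{equation*}
Let $U$ be the polynomial ring in the $\beta_{-n}(a)$ with $n\ge1$ and the $\gamma_{-n}(b)$ with $n\ge0$, modulo the $p$-th powers of these variables. It is an $\BN$-graded quotient of the usual $\beta\gamma$ vertex algebra, with generating fields $\beta(x)=\sum\beta_nx^{-n-1}$ and $\gamma(x)=\sum\gamma_nx^{-n}$.

Let $\CH$ act on $\beta_n$ and $\gamma_n$ as it acts on $t^n$ and $t^{n-1}dt$, so that $e^{zL_{-1}}$ and $e^{zL_1}$ are the substitutions $t\mapsto t-z$ and $t\mapsto t/(1+zt)$. This action preserves the commutator, which is the residue pairing. It also preserves the span of the annihilation operators and the span of the $p$-th powers. Hence $\CH$ acts on $U$, with $L_{-1}^{(n)}=\D^{(n)}$ and
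\begin{equation}\label{bg}
e^{zL_1}\beta(x)e^{-zL_1}=(1-zx)^{-2}\beta\Bigl(\frac{x}{1-zx}\Bigr),\qquad
e^{zL_1}\gamma(x)e^{-zL_1}=\gamma\Bigl(\frac{x}{1-zx}\Bigr).
\end{equation}
By Proposition \ref{LM}(b), $U$ is an $\CH$-module vertex algebra. The group $PGL_2$ acts on it through $J$ and $J^*$, commuting with $\CH$.

Let $U_\circ$ be the common kernel of the derivations $\beta_0(a)$, an analogue of the small algebra of \cite{FMS}. It is spanned by the monomials which involve no $\gamma_0$. It is a subalgebra stable under $\CH$ and $PGL_2$, and it is generated by the vectors $\beta_{-1}(a)\1$ and $\gamma_{-j}(b)\1=\D^{(j)}\gamma_0(b)\1$ with $j\ge1$.

\begin{lemma}\label{modes}
On any $U_\circ$-module $W$ there are unique operators $\beta_n(a)$ for $n\in\BZ$ and $\gamma_n(b)$ for $n\ne0$ such that
\begin{equation*}
Y_W(\beta_{-1}(a)\1,x)=\sum_n\beta_n(a)x^{-n-1},\qquad
Y_W(\gamma_{-j}(b)\1,x)=\sum_{n\ne0}\binom{-n}{j}\gamma_n(b)x^{-n-j}
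\end{equation*}
for $j\ge1$. They have the same commutators as on $U$, and their $p$-th powers vanish.
\end{lemma}

\begin{proof}
Set $c(x,y)=Y_W((e^{y\D}-1)\gamma_0(b)\1,x)$. Then $c(x,y+y')=c(x,y)+c(x+y,y')$. Write the part of total degree $-n$ in $c(x,y)$ as $x^{-n}G_n(1+y/x)$, where $G_n(s)$ is a power series in $s-1$. We get
\begin{equation*}
G_n(ss')=G_n(s)+s^{-n}G_n(s').
\end{equation*}
For $n=0$ this gives $G_0(s^p)=pG_0(s)=0$. As $s^p-1=(s-1)^p$, it follows that $G_0=0$. For $n\ne0$, interchanging $s$ and $s'$ gives $G_n(s)(s'^{-n}-1)=G_n(s')(s^{-n}-1)$. Since $s'^{-n}-1\ne0$, we have $G_n(s)=(s^{-n}-1)\gamma_n(b)$ for a unique operator $\gamma_n(b)$. This proves the first assertion.

Each of these operators is a multiple of a mode of one of the generators $v$. So the commutators are determined by the commutator formula. Finally, the modes of $v$ commute and $(v_{-1})^p\1=0$, whence $\sum_n(v_n)^px^{-p(n+1)}=Y_W(v,x)^p=0$.
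\end{proof}

Let $\Pi$ be the simple Heisenberg vertex operator algebra of rank one and level one (see \cite{LM1}). It is the polynomial ring in the $h_{-n}$ with $n\ge1$ and $p\nmid n$, modulo the $p$-th powers of these variables. Its Virasoro vector $\omega=\frac12h_{-1}^2\1$ has central charge $1$. By \cite[Section 5]{LM2}, $\Pi$ is an $\CH$-module vertex algebra with $L_1^{(n)}\Pi_n=0$ for $n\ge1$. The vertex operators of $h_{-p}\1=0$ and $h_{-1}^p\1=0$ show that $h_{pn}=0$ and $h_n^p=0$ on every $\Pi$-module, for all $n\in\BZ$.

We are now in a position to prove our first main result.

\begin{theorem}\label{main1}
The tensor product $V=\Pi\otimes U_\circ^\rho$ is a simple self-dual vertex operator algebra of CFT type and central charge $1$, and $V$ is its only irreducible graded module. We have $A(V)=\BF$, and $A_n(V)$ is finite-dimensional and semisimple for $0\le n\le d$. However, $V$ is not rational.
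\end{theorem}

\begin{proof}
In the twisted grading, $\beta_n(a)$ and $\gamma_n(b)$ have degrees $\deg_\rho a-Qn$ and $\deg_\rho b-Qn$. By \eqref{degrees}, $U_\circ^\rho$ is of CFT type. The algebra $U^\rho$ is lower truncated, because the $\gamma_0(b)$ are nilpotent. So Lemma \ref{twist} applies to both. All degrees of $U_\circ^\rho$ are divisible by $p$, and $\D^{(1)}$ vanishes on it. Hence $\omega\otimes\1$ makes $V$ a vertex operator algebra.

By \eqref{untwist} and Lemma \ref{modes}, every graded $V$-module $W$ carries homogeneous operators $h_n$, $\beta_n(a)$ and (for $n\ne0$) $\gamma_n(b)$. They are linear combinations of modes, and they determine the action of $V$. The $\beta_0(a)$ are nilpotent and commute with $V$. After a choice of dual homogeneous bases of $J$ and $J^*$, the remaining nonzero operators fall into mutually commuting pairs of a creation and an annihilation operator. Each pair generates a $p\times p$ matrix algebra, and $V$ is the associated Fock space. In particular, the adjoint module is irreducible and $V$ is simple.

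Suppose that all $\beta_0(a)$ vanish on $W$, and let $\Omega$ be the common kernel of the annihilation operators. All but finitely many of these vanish in any bounded range of degrees. So the structure of modules over matrix algebras gives $W\cong V\otimes\Omega$. That is,
\begin{equation}\label{SvN}
\text{if all $\beta_0(a)$ vanish on $W$, then $W$ is a direct sum of shifts of $V$.}
\end{equation}
The $\beta_0(a)$ do vanish on an irreducible graded module, so $V$ is the only one. They do not vanish on the graded $V$-module $\Pi\otimes U^\rho$, since $\beta_0(a)\gamma_0(b)\1=\langle a,b\rangle\1$. Therefore $V$ is not rational.

Next, let $n\ge1$. By \eqref{bg}, conjugation by $e^{zL_1}$ on $U$ takes $\beta_{-n}$ to a combination of $\beta_{-n},\dots,\beta_0$, and $\gamma_{-n}$ to a combination of $\gamma_{-n},\dots,\gamma_{-1}$. These operators commute and $\beta_0\1=0$. Hence $e^{zL_1}$ preserves the span of the nonconstant monomials of $U_\circ$, and so does $e_\rho^{zL_1}$. It follows that $L_1^{(n)}V_n=0$, and $V$ is self-dual by Proposition \ref{LM}(d).

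Finally, let $W$ be an $\BN$-graded module and let $X$ be the submodule generated by $W_0,\dots,W_d$. By \eqref{degrees}, the operators $\beta_0(a)$ of negative degree kill these subspaces, and hence they kill $X$. Those of positive degree have their images in degrees greater than $d$. Thus $W$ agrees with $X/\sum_a\beta_0(a)X$ in degrees at most $d$, and \eqref{SvN} applies to this quotient. Consequently, for $n\le d$, the algebra $A_n(V)$ acts faithfully on $V_0\oplus\cdots\oplus V_n$. Each nonzero $V_i$ here is a simple $A_n(V)$-module, because $V$ is irreducible. So $A_n(V)$ is finite-dimensional and semisimple, and $A(V)=\BF$.
\end{proof}

\begin{remark}
The algebra $V$ is not finitely generated, and so it is not $C_2$-cofinite. Indeed, $\binom{p^r}{j}=0$ in $\BF$ for $0<j<p^r$. Hence the $\beta_{p^r}(a)$ kill the subalgebra generated by $\Pi$, the $\beta_{-1}(a)\1$ and the $\gamma_{-j}(b)\1$ with $0<j<p^r$. These subalgebras are therefore proper, and their union is $V$.
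\end{remark}

\section{Coordinate changes and $p$-adic conformal weights}

In characteristic $p$, a Virasoro vector determines the degree of a vector only modulo $p$. In this section, we recover the exact degree from an action of coordinate changes.

For a commutative $\BF$-algebra $S$, let $\AutO(S)$ be the group of series $a_1t+a_2t^2+\cdots$ over $S$ with $a_1$ invertible, under composition. For a series or a rational function $\varphi$ with invertible derivative, set $\varphi_x(t)=\varphi(x+t)-\varphi(x)$. The following definition takes Huang's transformation formula \cite{H} as an axiom (cf.~\cite{FB}, \cite{G2}).

\begin{definition}
A \emph{quasi-conformal vertex algebra} is an $\CH$-module vertex algebra $V$ of CFT type with a representation $\sR$ of the group scheme $\AutO$ such that $\sR(at)=a^{\deg}$, $\sR(t/(1-zt))=e^{zL_1}$, and
\begin{equation*}
\sR(\varphi)Y(v,x)\sR(\varphi)^{-1}=Y(\sR(\varphi_x)v,\varphi(x))
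\end{equation*}
for all $S$, all $\varphi\in\AutO(S)$ and all $v\in V$.
\end{definition}

\emph{For the rest of the paper, $V$ is a self-dual quasi-conformal vertex algebra.} Conjugation by $a^{\deg}$ shows that $\sR(\sum a_it^i)$ does not raise degrees, and that its component $V_n\to V_{n-l}$ is homogeneous of weight $l$ when $a_i$ is given the weight $i-1$.

We write $Y_W^\varphi(v,x)=Y_W(\sR(\varphi_x)v,\varphi(x))$. The chain rule $(\sigma\circ\varphi)_x=\sigma_{\varphi(x)}\circ\varphi_x$ gives
\begin{equation}\label{chain}
Y_W^{\sigma\circ\varphi}(v,x)=Y_W^\sigma(\sR(\varphi_x)v,\varphi(x)).
\end{equation}
For $\iota(x)=1/x$ we have $\sR(\iota_x)=e^{xL_1}(-x^{-2})^{\deg}$. Thus $Y_W^\iota(v,x)$ is the transpose of $Y_{W'}(v,x)$.

The next proof moves a marked point by an automorphism with a pole at another point, as in the Virasoro uniformization of \cite{BS}.

\begin{proposition}\label{translation}
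Let $W$ be an ordinary module. There is a series $T(y)=\sum_{a\ge0}T_ay^a$ with $T_0=1$, where $T_a$ is an operator of degree $a$ preserving every graded submodule of $W$, such that
\begin{equation*}
T(y)Y_W(v,x)T(y)^{-1}=Y_W(v,x+y)\qquad\text{for }v\in V.
\end{equation*}
\end{proposition}

\begin{proof}
We may assume that $W$ is $\BN$-graded. The required identity says that
\begin{equation}\label{Teq}
v_nT_aw=\sum_{b=0}^a(-1)^bT_{a-b}(\D^{(b)}v)_nw
\end{equation}
for all $a$, $n$ and all homogeneous $v$, $w$. Together with the other requirements, this is a system of linear equations in the matrix entries of the $T_a$. Each equation involves finitely many unknowns, so it suffices to solve every finite subsystem.

Fix $N\ge1$ and a large integer $m$, and let $S=\BF[y]/(y^N)$. Choose $f\in\BF[(t-1)^{-1}]$ with $f=1+O(t^m)$ at $0$ and $f=O(t^{-m})$ at $\infty$. Set $\varphi(t)=t-yf(t)$ and
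\begin{equation*}
G(v)=e^{-yf(t)\D}\sR(\varphi_t)v\ \in V\otimes S[(t-1)^{-1}].
\end{equation*}

We first produce a vector $\xi\in V\otimes S$ with $\xi\equiv\1$ modulo $y$ such that, with $t=1+x$,
\begin{equation}\label{regular}
Y(G(v),x)\xi\ \text{ has no pole at $x=0$, for all $v\in V$.}
\end{equation}
Let $\tilde\varphi(x)=x-yf(1+x)$, so that $Y(G(v),x)=Y^{\tilde\varphi}(v,x)$. Then
\begin{equation*}
\psi(u)=(\iota\circ\tilde\varphi\circ\iota)(u)=u\bigl(1-yuf(1+u^{-1})\bigr)^{-1}
\end{equation*}
is a polynomial in $u$, congruent to $u$ modulo $y$, and it lies in $\AutO(S)$. By the homogeneity noted above, $\sR(\psi)^{\pm1}$ lowers degrees by a bounded amount. So $\sR(\psi)^{-1}$ has an invertible adjoint $\Phi$ on $V\otimes S$ with respect to the invariant form. By \eqref{chain}, the adjoint of $Y^{\tilde\varphi}(v,x)$ is
\begin{equation*}
Y^{\iota\circ\tilde\varphi}(v,x)=Y^{\psi\circ\iota}(v,x)=\sR(\psi)Y^\iota(v,x)\sR(\psi)^{-1}.
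\end{equation*}
Here all matrix coefficients lie in $S[x^{\pm1}]$, because $y$ is nilpotent. Hence $Y^{\tilde\varphi}(v,x)=\Phi Y(v,x)\Phi^{-1}$, and $\xi=\Phi\1$ satisfies \eqref{regular}.

Next, we expand $G(v)$ for homogeneous $v$. It is a sum of terms $y^a\,\partial^{(j_1)}f\cdots\partial^{(j_a)}f\cdot u$ with $j_i\ge0$ and $\deg u=\deg v+a-\sum j_i$, where $\partial^{(j)}$ is the Hasse derivative. Therefore, at $t=0$,
\begin{equation*}
G(v)=e^{-y\D}v+\bigl(\text{terms $y^at^ru$ with }\deg u-r\le\deg v+N-m\bigr),
\end{equation*}
while at $t=\infty$,
\begin{equation*}
G(v)=v+\bigl(\text{terms $y^at^ru$ with }\deg u-r\ge\deg v+m\bigr).
\end{equation*}

For $u\in V$, $w\in W$ and $w'\in W'$, the three series
\begin{equation*}
\langle w',Y_W(u,t)Y_W(\xi,1)w\rangle,\quad
\langle w',Y_W(\xi,1)Y_W(u,t)w\rangle,\quad
\langle w',Y_W(Y(u,t-1)\xi,1)w\rangle
\end{equation*}
are the expansions at $\infty$, $0$ and $1$ of one element of $S[t^{\pm1},(t-1)^{-1}]$. Put $t^nG(v)$ in place of $u$ and apply the residue theorem. By \eqref{regular}, there is no residue at $1$. Suppose that the degrees of $w$, $w'$ and $v_n$ are at most $k$ in absolute value, and that $m>2k+N$. Then the error terms at $0$ give modes which kill $w$, and those at $\infty$ give modes whose images are killed by $w'$. We obtain
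\begin{equation*}
\langle w',v_nY_W(\xi,1)w\rangle=\langle w',Y_W(\xi,1)(e^{-y\D}v)_nw\rangle .
\end{equation*}
For $a<N$, let $T_a$ be the degree $a$ component of the coefficient of $y^a$ in $Y_W(\xi,1)$. It is a sum of modes, so it preserves graded submodules, and $T_0=1$. Taking $N$ and $k$ large, we can satisfy any given finite set of the equations \eqref{Teq}.
\end{proof}

Applying Proposition \ref{translation} to $W'$ and transposing, we get a series $E(z)=1+\sum_{a\ge1}E_az^a$ on $W$, where $E_a$ has degree $-a$ and preserves graded submodules. By \eqref{chain},
\begin{equation}\label{Econj}
E(z)Y_W(v,x)E(z)^{-1}=Y_W^{\epsilon_z}(v,x),\qquad\text{where }\epsilon_z(x)=\frac{x}{1-zx}.
\end{equation}
Put $q=1-zy$. The identity $\epsilon_z(x+y)=y/q+q^{-2}\epsilon_{z/q}(x)$ shows that
\begin{equation}\label{Gauss}
E(z)T(y)=C(z,y)\,T(y/q)\,q^{-2\deg}E(z/q)
\end{equation}
for a power series $C(z,y)$ whose coefficients are $V$-module endomorphisms preserving all graded submodules. The coefficient of $z^ay^b$ has degree $b-a$.

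\begin{lemma}\label{weight}
Let $M$ be an irreducible ordinary module. Then $T(y)$ and $E(z)$ are unique, and $C(z,y)=(1-zy)^{-2h_M}$ for a unique $h_M\in\BZ_p$. Moreover, $h_V=0$.
\end{lemma}

\begin{proof}
Homogeneous endomorphisms of $M$ of nonzero degree vanish, and those of degree zero are scalars. This gives the uniqueness of $T$ and $E$ and the relation $T(y+y')=T(y)T(y')$. It also shows that $C(z,y)=g(q)$ for some $g\in\BF[[q-1]]$ with $g(1)=1$.

Now apply \eqref{Gauss} once to $E(z)T(y+y')$ and twice to $E(z)T(y)T(y')$, and compare the components $M_0\to M_0$. With $q'=1-zy'/q$ we get $g(qq')=g(q)g(q')$. So $g$ is an endomorphism of the formal multiplicative group, and hence $g(q)=q^{\lambda}$ for a unique $\lambda\in\BZ_p$. Set $h_M=-\lambda/2$. For $M=V$ we have $T(y)\1=e^{y\D}\1=\1$, so that $g=1$.
\end{proof}

We call $h_M$ the \emph{$p$-adic conformal weight} of $M$. The main result of this section is:

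\begin{theorem}\label{linkage}
Let $W$ be a finitely generated ordinary module which is indecomposable as a graded module. Then $h_M-d\in\BZ_p$ has the same value for all irreducible graded subquotients $M[d]$ of $W$.
\end{theorem}

\begin{proof}
The algebra of degree-preserving endomorphisms of $W$ is finite-dimensional and local. So for each $a$, the coefficient of $(zy)^a$ in $C(z,y)$ has a single eigenvalue on $W$. The operators $T$ and $E$ of $W$ induce those of $M$ on a subquotient $M[d]$, by uniqueness. Hence $C(z,y)$ acts on $M[d]$ as $(1-zy)^{-2(h_M-d)}$, and this series determines $h_M-d$.
\end{proof}

\begin{remark}
Theorem \ref{linkage} cannot be extended to all self-dual $\CH$-module vertex algebras. The algebra of Theorem \ref{main1} has a nonsplit extension of $V$ by a shift of $V$, and the shift is nonzero because $A(V)=\BF$.
\end{remark}

\section{Coinvariants and rationality criteria}

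In this section, we assume in addition that $V$ is $C_2$-cofinite.

By Lemma \ref{span}, a finitely generated graded module is ordinary, so it is a finite direct sum of indecomposable graded modules. On such a summand, let $\lambda$ be the constant given by Theorem \ref{linkage}, and assign the \emph{weight} $\lambda+n\in\BZ_p$ to the vectors of degree $n$. Let $\CC$ be the category of finitely generated graded modules, with all $V$-module homomorphisms as morphisms.

\begin{proposition}\label{finite}
The morphisms of $\CC$ preserve weights. The category $\CC$ is closed under contragredients, and it is equivalent to the category of finite-dimensional modules for a finite-dimensional algebra.
\end{proposition}

\begin{proof}
The homogeneous components of a homomorphism are homomorphisms. Suppose that there is a nonzero homomorphism of degree $e$ between indecomposable graded modules with constants $\lambda$ and $\lambda'$. An irreducible subquotient of its image shows that $\lambda'=\lambda-e$. So weights are preserved, and morphism spaces are finite-dimensional.

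There are finitely many irreducible modules $M$, and in an indecomposable module each can occur with only one shift. Thus every nonzero graded subquotient is nonzero in one of finitely many fixed degrees. It follows that all objects have finite length. Hence $\CC$ is abelian and closed under contragredients.

Given $h\in\BZ_p$, choose $m$ such that none of $h-m,h-m-1,\dots$ is a weight of an object of $\CC$. The functor taking a module to its weight $h$ subspace is exact, and it is a direct summand of $\Hom_V(P_m,-)$. So it is represented by a projective object. The sum of these objects, as $h$ runs through the $h_M$, is a projective generator.
\end{proof}

Fix a projective generator $P$ and put $\Lambda=\End_V(P)$. A functor from $\CC^n$ to finite-dimensional vector spaces which is linear and right exact in each variable is determined, up to isomorphism, by the $\Lambda^{\otimes n}$-module obtained by evaluating it at $(P,\dots,P)$.

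Choose a representative of each coset of $\BZ$ in $\BZ_p$, and regrade the objects of $\CC$ by subtracting these representatives from the weights. Then $\deg$ commutes with all morphisms. So does $E(z)$. Indeed, if $g$ is a morphism, the coefficient of $z^a$ in $E(z)gE(z)^{-1}$ is a morphism which lowers weights by $a$, and so it vanishes for $a>0$.

Let $K$ be a field containing $\BF$. Take distinct points $z_1,\dots,z_n\in\mathbb{P}^1(K)$, one of which is $\infty$, and M\"obius functions $\varphi_i$ with $\varphi_i(z_i)=0$. Let $X_1,\dots,X_n$ be objects of $\CC$. If $v\in V$ and $f\in K(t)$ is regular outside the $z_i$, then the \emph{section} $v\otimes f\,dt$ acts on $K\otimes X_1\otimes\cdots\otimes X_n$ as
\begin{equation*}
\sum_{i=1}^n\Res_{t=z_i}Y_{X_i}^{\varphi_i}(v,t)f(t)\,dt .
\end{equation*}
The space of \emph{coinvariants} is the quotient by the images of all sections. It is right exact in each $X_i$ and compatible with extension of $K$.

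Up to natural isomorphism, this space does not depend on the $\varphi_i$, since by \eqref{Econj} a change of $\varphi_i$ is implemented by an operator $a^{\deg}E(c)$. By \eqref{chain}, it is also unchanged if we pass to a new coordinate $\sigma(t)$ whose pole is one of the $z_i$, provided that $v\otimes f\,dt$ is replaced by $\sR(\sigma_t)v\otimes f\,dt$.

For $K=\BF$, write $H(X,Z)$ for the coinvariants at $(0,\infty)$ and $H(X,Y,Z)$ for those at $(0,1,\infty)$. By the above, $H(X,Y,Z)$ is symmetric in its three arguments up to natural isomorphism. Furthermore,
\begin{equation}\label{two}
H(X,Z)^*=\Hom_V(X,Z'),\qquad H(X,V,Z)\cong H(X,Z).
\end{equation}
For the first formula, note that an invariant pairing has only finitely many homogeneous components, as $\Hom_V(X,Z')$ is finite-dimensional. For the second, restrict an invariant functional to $X\otimes\1\otimes Z$. The sections $v\otimes dt/(t-1)$ show that this restriction is injective, and $g\in\Hom_V(X,Z')$ comes from the functional $\langle Y(v,1)g(x),z\rangle$.

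Let $R=\BF[t^{\pm1},(t-1)^{-1}]$ and $\fg=V\otimes R\,dt$. Then $\fg$ acts on $X\otimes Y$ through the residues at $0$ and $1$, with the coordinates $t$ and $t-1$. Give $v\otimes t^ndt$ the degree of the mode $v_n$. Expanding at $\infty$, we write $\alpha\in\fg$ as $\sum_e\alpha_e$, where $\alpha_e$ has degree $e$ and $e$ is bounded below. Let $\fg_{\ge m}$ consist of those $\alpha$ with $\alpha_e=0$ for $e<m$. The change of coordinate $t\mapsto1/t$ defines a degree-reversing involution $\theta$ of $V\otimes\BF[t^{\pm1}]dt$. On a contragredient module we have $\theta(\alpha)\lambda=-\lambda\circ\alpha$.

For $\deg v\ge1$ and $n\ge m\ge1$, the sections $v\otimes t^{-n}dt$ and $v\otimes(t-1)^{-n}dt$ lie in $\fg_{\ge m}$. They send $x\otimes y$ to
\begin{equation}\label{leading}
v_{-n}x\otimes y\quad\text{and}\quad x\otimes v_{-n}y,\quad\text{respectively, plus terms of lower total degree.}
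\end{equation}
By Lemma \ref{span}, $\fg_{\ge m}(X\otimes Y)$ therefore has finite codimension in $X\otimes Y$. Let $\CF(X,Y)$ be the space of functionals on $X\otimes Y$ which vanish on this subspace for some $m$. We have the following modular version of a construction of \cite{KL} and \cite{HL}:

\begin{lemma}\label{fusion}
There is a bifunctor $\boxtimes$ on $\CC$, right exact in each variable, with $H(X,Y,Z)\cong H(X\boxtimes Y,Z)$ naturally. Moreover, there is a natural isomorphism $(X\boxtimes Y)'\cong\CF(X,Y)$ which commutes with the operations $\lambda\mapsto\lambda\circ(v\otimes t^ndt)$.
\end{lemma}

\begin{proof}
We omit $dt$ in this proof. On $X\otimes Y$ we have $[u\otimes f,v\otimes g]=\sum_{j\ge0}u_jv\otimes(\partial^{(j)}f)g$. It follows that $\CF=\CF(X,Y)$ is stable under the operations $\lambda v_n=\lambda\circ(v\otimes t^n)$, and that these right actions satisfy the commutator formula. Also, $\lambda\1_n=\delta_{n,-1}\lambda$.

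We check the iterate formula. Fix $\lambda\in\CF$, $w\in X\otimes Y$ and $u,v\in V$. For $F(t_1,t_2)\in(R\otimes R)[(t_1-t_2)^{-1}]$, consider the expansions
\begin{equation*}
F=\sum_kF_{z,k}(t_1)(t_2-z)^k\ \text{ at }t_2=z\in\{0,1\},\qquad
F=\sum_kt_1^kF_{\infty,k}(t_2)\ \text{ at }t_1=\infty .
\end{equation*}
Writing $v_k^{(z)}$ for the mode $v_k$ acting on the factor at $z$, form the finite sums
\begin{equation*}
I(F)=\sum_{z,k}\lambda\bigl((u\otimes F_{z,k})v_k^{(z)}w\bigr),\qquad
I_\infty(F)=\sum_k\lambda\bigl((u\otimes t^k)(v\otimes F_{\infty,k})w\bigr).
\end{equation*}
They agree when $F\in R\otimes R$. Now take $F=(t_1-t_2)^rt_2^n$, and put $\eta=\bigl(t_2(t_2-1)/(t_1(t_1-1))\bigr)^l$ with $l$ large. Then $F(1-\eta)^{|r|}\in R\otimes R$, and both $I$ and $I_\infty$ vanish on $F\eta^j$ for $j\ge1$. Hence $I(F)=I_\infty(F)$.

In the same way, $\tilde I(F)=\tilde I_\infty(F)$ for the sums in which the roles of $(u,t_1)$ and $(v,t_2)$ are interchanged. In $I(F)-\tilde I(F)$, the terms with $u$ and $v$ acting on different factors cancel. By the Jacobi identity on $X$ and on $Y$, the remaining terms add up to $\lambda((u_rv\otimes t^n)w)$. This number thus equals $I_\infty(F)-\tilde I_\infty(F)$, which is the iterate formula.

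So $\CF$ is a right $V$-module. The computation that constructs contragredient modules (\cite[Theorem 5.2.1]{FHL}, \cite{LM2}) shows that the rule $\theta(\alpha)\lambda=-\lambda\circ\alpha$ makes it a $V$-module. By construction, $H(X,Y,Z)^*=\Hom_V(Z,\CF)$. This space is finite-dimensional, since $Z$ is finitely generated and each $\fg_{\ge m}(X\otimes Y)$ has finite codimension. As a left exact functor of $Z$, it is represented by an object of $\CC$, which we write as $(X\boxtimes Y)'$. The right exactness of $\boxtimes$ follows from that of coinvariants. Finally, taking $Z=P_m$ for all $m$, we see that the universal map $(X\boxtimes Y)'\to\CF$ is bijective.
\end{proof}

The next proposition is proved by formal sewing (cf.~\cite{NT}). No semisimplicity is assumed.

\begin{proposition}\label{exchange}
There is an isomorphism $(X\boxtimes Y)\boxtimes Z\cong(X\boxtimes Z)\boxtimes Y$, natural in $X$, $Y$ and $Z$.
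\end{proposition}

\begin{proof}
Let $q$ be an indeterminate and set $u=1/(qt)$. Let $H_q$ be the space of coinvariants over $\BF(q)$ with $X,Y$ placed at $t=0,1$ and with $W,Z$ placed at $u=0,1$. We use the local coordinates $t$, $t-1$, $u$, $u-1$. Put $N=X\boxtimes Y$, $\tilde N=W\boxtimes Z$ and $K=\BF((q))$. We claim that, naturally,
\begin{equation}\label{sewing}
K\otimes_{\BF(q)}H_q\cong K\otimes H(N,\tilde N).
\end{equation}

By partial fractions, the sections are spanned over $K$ by a copy of $\fg$ in the coordinate $t$ and a copy of $\fg$ in the coordinate $u$. A homogeneous Laurent polynomial section $\alpha_e$ in one of these coordinates becomes $q^e\theta(\alpha_e)$ in the other. So the dual of the left side of \eqref{sewing} consists of the bilinear maps $\psi:(X\otimes Y)\times(W\otimes Z)\to K$ such that
\begin{equation}\label{Ward}
\psi(\alpha w,w')=-\sum_eq^e\psi(w,\theta(\alpha_e)w'),\qquad
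\psi(w,\alpha w')=-\sum_eq^e\psi(\theta(\alpha_e)w,w')
\end{equation}
for all $\alpha\in\fg$. The sums converge $q$-adically, because their arguments have bounded degree.

Such a $\psi$ takes its values in $q^{-c}\BF[[q]]$ for some $c$. To see this, let $\alpha$ be one of the two sections in \eqref{leading}. Only $e\ge1$ occur in its expansion. The section $\theta(\alpha_e)$ lowers the degree of the factor at $0$, and it raises the degree of the factor at $1$ by at most $\deg v-1$. On the other hand, $v_{-n}$ raises degrees by at least $\deg v$. Now, in a homogeneous pure tensor of large total degree, one of the four factors lies in the corresponding subspace $C_1$, by Lemma \ref{span}. Thus \eqref{leading} and \eqref{Ward} express the value of $\psi$ on this tensor as an $\BF[[q]]$-linear combination of values in lower total degree. The bound follows by induction.

By this bound and \eqref{Ward}, $\psi(\alpha w,w')$ and $\psi(w,\alpha w')$ lie in $q^{m-c}\BF[[q]]$ whenever $\alpha\in\fg_{\ge m}$. Hence each coefficient of $\psi$ lies in $\CF(X,Y)\otimes\CF(W,Z)$, and Lemma \ref{fusion} allows us to regard $\psi$ as an element of $(N'\otimes\tilde N')((q))$. For an element of this space, the relations \eqref{Ward} hold as soon as they hold for Laurent polynomial sections. They then say precisely that $\psi\circ(q^{-\deg}\otimes1)$ is a $K$-valued functional on $H(N,\tilde N)$. Conversely, by \eqref{two}, each $K$-valued functional $\chi$ on $H(N,\tilde N)$ gives an element $\chi\circ(q^{\deg}\otimes1)$ of $(N'\otimes\tilde N')((q))$. This proves \eqref{sewing}.

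The change of coordinate $t\mapsto qt$ interchanges the roles of $Y$ and $Z$ and replaces $q$ by $q^{-1}$. So over $\BF((q^{-1}))$, the space $H_q$ becomes $H(X\boxtimes Z,W\boxtimes Y)$. Evaluate at $P$ in all four variables, and embed $\BF((q))$ and $\BF((q^{-1}))$ in a common extension field of $\BF(q)$. We get two finite-dimensional $\Lambda^{\otimes4}$-modules over $\BF$ which become isomorphic over this field. By the Noether--Deuring theorem they are isomorphic over $\BF$. Therefore
\begin{equation*}
H(X\boxtimes Y,W\boxtimes Z)\cong H(X\boxtimes Z,W\boxtimes Y)
\end{equation*}
naturally. By Lemma \ref{fusion} and the symmetry of coinvariants, the two sides are $H((X\boxtimes Y)\boxtimes Z,W)$ and $H((X\boxtimes Z)\boxtimes Y,W)$. The assertion now follows from \eqref{two} and Yoneda's lemma.
\end{proof}

We come to the second main result of the paper.

\begin{theorem}\label{main2}
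A self-dual, quasi-conformal, $C_2$-cofinite vertex algebra $V$ is rational if and only if its adjoint module is projective in $\CC$.
\end{theorem}

\begin{proof}
The condition is clearly necessary. Suppose that $V$ is projective. Since $V\cong V'$, it is also injective, and it is irreducible. So each object $N$ has its $V$-isotypic part $H(N,V)\otimes V$ as a natural direct summand. By \eqref{two} and Lemma \ref{fusion}, we have $V\boxtimes X\cong X$, and $H(X,Y)\otimes V$ is a natural direct summand of $X\boxtimes Y$. By induction on $n$, the functor
\begin{equation*}
\Psi_n(X_1,\dots,X_{2n})=H\bigl((\cdots((V\boxtimes X_1)\boxtimes X_2)\cdots)\boxtimes X_{2n},\ V\bigr)
\end{equation*}
has $\bigotimes_{i=1}^nH(X_{2i-1},X_{2i})$ as a direct summand. By Proposition \ref{exchange}, permuting the variables does not change the isomorphism class of $\Psi_n$. Hence $\bigotimes_iH(X_{2i-1},X_{2\sigma(i)})$ is a direct summand of $\Psi_n$ for every permutation $\sigma$ of $\{1,\dots,n\}$.

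By right exactness, the functor $-\boxtimes P$ multiplies lengths by at most some constant $c$. Thus the $\Lambda^{\otimes2n}$-module $\Psi_n(P,\dots,P)$ has dimension at most $c^{2n}$.

Let $B$ be an indecomposable direct summand of the $\Lambda\otimes\Lambda$-module $H(P,P)$. We claim that $B$ is an outer tensor product of two $\Lambda$-modules. Suppose that it is not. Let $B_\sigma$ be the tensor product of $n$ copies of $B$, where the $i$-th copy is acted on by the factors $2i-1$ and $2\sigma(i)$ of $\Lambda^{\otimes2n}$. It is a direct summand of $\Psi_n(P,\dots,P)$, and it is indecomposable because $\BF$ is algebraically closed.

If $\sigma(i)\ne\tau(i)$, restrict $B_\sigma$ and $B_\tau$ to the factors $2i-1$ and $2\sigma(i)$. The first becomes a sum of copies of $B$, while the second becomes a sum of outer tensor products of indecomposable modules. So the $B_\sigma$ are pairwise non-isomorphic. The Krull--Schmidt theorem now gives $n!\le c^{2n}$ for all $n$, which is absurd. This proves the claim.

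It follows that $H(X,Y)\cong\bigoplus_jf_j(X)\otimes H(M_j,Y)$ for some nonzero right exact functors $f_j$ and nonzero objects $M_j$. By Yoneda's lemma,
\begin{equation*}
X\cong\bigoplus_jf_j(X)\otimes M_j\qquad\text{for all $X$ in $\CC$.}
\end{equation*}
Each $f_j$ is nonzero on some irreducible $X$, and this forces $M_j$ to be irreducible. Thus $\CC$ is semisimple. Every graded module is the sum of its finitely generated graded submodules, so $V$ is rational.
\end{proof}

As an application, we obtain the following form of McRae's criterion:

\begin{theorem}\label{main3}
Let $V$ be a self-dual, quasi-conformal, $C_2$-cofinite vertex algebra which is generated in degrees at most $\delta$. Suppose that $A(V)$ is semisimple and that no irreducible graded module has a nonzero integer less than $\delta$ as its $p$-adic conformal weight. Then $V$ is rational.
\end{theorem}

\begin{proof}
By Theorem \ref{main2}, it suffices to split every exact sequence $0\to M\to W\to V\to0$ in $\CC$ with $M$ irreducible. If $h_M\notin\BZ$, the vectors of integral weight form a complement to $M$.

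Suppose that $h_M$ is an integer with $h_M\ge\delta$, and let $w\in W$ be a lift of $\1$ of weight $0$. For $\deg v\le\delta$ and $n\ge0$, the vector $v_nw$ lies in $M$ and has weight less than $\delta$, so it is zero. Then $v\mapsto v_{-1}w$ is a splitting.

The only remaining case is $h_M=0$. The weight zero subspace of $W$ is then a semisimple $A(V)$-module, so we can choose the lift $w$ to span an $A(V)$-submodule. The $V$-submodule generated by $w$ has weight zero subspace $\BF w$. It does not contain $M$, and hence it is a complement to $M$.
\end{proof}

In particular, in contrast with Theorem \ref{main1}, we have:

\begin{corollary}
Let $V$ be a self-dual, quasi-conformal, $C_2$-cofinite vertex algebra with semisimple Zhu algebra. If $V$ is the only irreducible graded module whose $p$-adic conformal weight lies in $\BZ$, then $V$ is rational. This is the case when $A(V)=\BF$.
\end{corollary}

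\begin{remark}
For self-dual quasi-conformal vertex algebras, Theorems \ref{main2} and \ref{main3} reduce Griffin's question to the splitting of extensions of $V$ by the irreducible modules whose weight is a nonzero integer less than $\delta$. We do not know whether such extensions always split.
\end{remark}

\end{document}
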